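\documentclass{amsproc}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{terminology}{Terminology}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\presheaves}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

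\begin{document}

\title{Waterhouse's theorem for arbitrary topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of Dirac stacks of Hesselholt and Pstr\k{a}gowski rests on
Waterhouse's theorem that left Kan extension from affine schemes of bounded
cardinality preserves flat sheaves. We characterize the topologies of bounded
arity for which this theorem holds. They include all those in which filtered
colimits of split ring maps are coverings. Hence, the foundations of the
theory extend to the finest finitary topology for which quasi-coherent modules
descend, and this topology is strictly finer than the flat one. We prove that
Waterhouse's theorem holds, at arbitrarily large cardinals, for every topology
of bounded arity if and only if Vop\v{e}nka's principle holds, and likewise for
the existence of sheafification and for Giraud's axioms. Finally, we show that
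neither the bound on the arity nor the uncountability of the cardinal can be
dropped.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Grothendieck topology is of little use unless presheaves can be sheafified,
and on a large category, this cannot be taken for granted. Hesselholt and
Pstr\k{a}gowski~\cite{HP} build their theory of Dirac stacks on a theorem,
going back to Waterhouse~\cite{Wa}, that settles the matter for the flat
topology. In this paper, we remove flatness from that theorem. We first give a
necessary and sufficient condition for it to hold. We then verify the condition
for a class of topologies whose coverings need not have any description at all,
and we identify the set-theoretic axiom that is equivalent to its validity in
general. We end with two examples that mark the limits of the theorem.

A Dirac ring is a graded-commutative $\Z$-graded ring, and $\Aff$ denotes the
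opposite of the category of small Dirac rings. Given an uncountable regular
cardinal $\kappa$, let $i \colon \Aff_\kappa \to \Aff$ be the inclusion of the
spectra of the rings of cardinality $<\kappa$. The left Kan extension
$$i_! \colon \presheaves(\Aff_\kappa) \longrightarrow \presheaves(\Aff)$$
identifies presheaves of anima on $\Aff_\kappa$ with the $\kappa$-accessible
presheaves on $\Aff$, that is, with those that take small values and preserve
$\kappa$-filtered colimits of rings. Its target consists of the presheaves that
are $\kappa$-accessible for some $\kappa$. Waterhouse's theorem, in the form
of~\cite[Theorems~1.2 and~2.15]{HP}, says that $i_!$ preserves flat sheaves.
It implies that the flat sheafification of an accessible presheaf is accessible,
and hence, that Dirac stacks satisfy Giraud's axioms~\cite[Theorem~1.3]{HP}.

Now let $\tau$ be any Grothendieck topology on $\Aff$. It has a sheafification
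functor $L$ on presheaves of large anima, and the issue is the size of the
result. We give $\Aff_\kappa$ the induced topology, in which a sieve is covering
if it generates a $\tau$-covering sieve.

\begin{definition}
The topology $\tau$ is $\kappa$-ary if every covering sieve contains a covering
sieve generated by fewer than $\kappa$ maps. It is finitary if it is
$\omega$-ary, and it is bounded if it is $\kappa$-ary for some small $\kappa$.

A sieve $U \subset S$ is $\kappa$-small if $S \in \Aff_\kappa$ and $U$ is
generated by fewer than $\kappa$ maps in $\Aff_\kappa$. It is small if it is
$\kappa$-small for some $\kappa$. The closure $\overline{U} \subset S$ of a
sieve $U$ consists of the maps $S' \to S$ along which $U$ pulls back to a
covering sieve.
\end{definition}

Our first result reduces the problem from presheaves of anima to sieves.

\begin{theorem}[Criterion for Waterhouse's theorem]\label{thm:criterion}
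Let $\kappa$ be an uncountable regular cardinal, and let $\tau$ be a
$\kappa$-ary topology on $\Aff$. The following are equivalent:
\begin{enumerate}
\item[{\rm (1)}]The functor
$i_! \colon \presheaves(\Aff_\kappa) \to \presheaves(\Aff)$ preserves sheaves.
\item[{\rm (2)}]The functor $L$ preserves $\kappa$-accessible presheaves.
\item[{\rm (3)}]The closure of every $\kappa$-small sieve is $\kappa$-accessible.
\end{enumerate}
Moreover, $L$ preserves accessible presheaves if and only if the closure of
every small sieve is accessible. In this case, the accessible sheaves satisfy
Giraud's axioms.
\end{theorem}

For the flat topology, (3) follows from Waterhouse's lemma on faithfully flat
subextensions, and the implication from~(3) to~(1) is an abstract form of his
argument. That argument has been turned into sufficient conditions on a site by
Barwick--Haine~\cite[\S1.4]{BH} and by Brink~\cite[\S1]{Br}; see also
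Shulman~\cite{Sh} for $\kappa$-ary sites and small sheaves. To apply it, one
usually needs to know enough about the coverings to approximate them by small
ones. The next theorem requires no such knowledge. We say that a map of Dirac
rings $A \to B$ is ind-split if $B$ is a filtered colimit of $A$-algebras, each
of which admits an $A$-algebra map to $A$. For ordinary rings, these are the
algebraically pure maps of Popescu~\cite{Po}.

\begin{theorem}[Waterhouse's theorem without flatness]\label{thm:indsplit}
Let $\kappa$ be an uncountable regular cardinal, and let $\tau$ be any
$\kappa$-ary topology on $\Aff$ in which the ind-split maps are coverings. Then
$i_! \colon \presheaves(\Aff_\kappa) \to \presheaves(\Aff)$ preserves sheaves.
\end{theorem}

Adding the ind-split maps to a topology does no harm to coherent cohomology.
Indeed, we show that they are of descent for the functor $\QCoh$ that to
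$\Spec(A)$ assigns the unbounded derived $\infty$-category of graded
$A$-modules. As a result, the four foundational
theorems~\cite[Theorems~1.2--1.5]{HP} all hold for the finest finitary topology
for which the last of them does.

\begin{theorem}[The finest topology for coherent cohomology]\label{thm:finest}
There is a finest finitary topology on $\Aff$ for which $\QCoh$ is a sheaf. It
is strictly finer than the flat topology, and it has the following properties:
\begin{enumerate}
\item[{\rm (1)}]The functor $i_!$ preserves sheaves for every uncountable
regular $\kappa$.
\item[{\rm (2)}]Every Dirac scheme is an accessible sheaf.
\item[{\rm (3)}]The accessible sheaves satisfy Giraud's axioms, and the affine
Dirac schemes are $\omega_1$-compact among them.
\item[{\rm (4)}]For every $X \in \presheaves(\Aff)$, the functor
$\QCoh(LX) \to \QCoh(X)$ is an equivalence.
\end{enumerate}
\end{theorem}

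One would like to have Waterhouse's theorem for every bounded topology, with no
further hypothesis. This statement turns out to be a large cardinal axiom.
Recall that Vop\v{e}nka's principle denies the existence of a large family of
small graphs with no homomorphisms among them other than the identity maps.

\begin{theorem}[Waterhouse's theorem for all topologies]\label{thm:vopenka}
The following are equivalent:
\begin{enumerate}
\item[{\rm (1)}]Vop\v{e}nka's principle holds.
\item[{\rm (2)}]For every bounded topology on $\Aff$, there are arbitrarily
large regular cardinals $\kappa$ such that
$i_! \colon \presheaves(\Aff_\kappa) \to \presheaves(\Aff)$ preserves sheaves.
\item[{\rm (3)}]For every finitary topology between the Zariski topology and the
flat topology, the sheafification of every accessible presheaf of sets takes
small values.
\item[{\rm (4)}]For every finitary topology between the Zariski topology and the
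flat topology, the $\infty$-category of accessible sheaves admits small
colimits.
\item[{\rm (5)}]Every flat subsheaf of an affine Dirac scheme is accessible.
\end{enumerate}
\end{theorem}

Vop\v{e}nka's principle fails in the smallest Grothendieck universe that
contains an infinite set, so there, each of~(2)--(5) is false outright. The
implications from~(1) combine Theorem~\ref{thm:criterion} with a standard
consequence of the principle; compare Ad\'amek--Rosick\'y~\cite[Chapter~6]{AR}.
The work lies in the converses. For these, we encode graphs as rings in such a
way that the graph can be recovered after passing to a covering. For Zariski
coverings, a theorem of Fried--Koll\'ar~\cite{FK} does this. For flat coverings,
we construct an encoding by means of an idea of Prze\'zdziecki~\cite{Pr}.

Two hypotheses remain, namely, that the topology be bounded and that $\kappa$ be
uncountable. No axiom can remove either one. We write $\Aff_\omega$ for the
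category of finitely presented affine Dirac schemes.

\begin{theorem}[Limits of Waterhouse's theorem]\label{thm:limits}\leavevmode
\begin{enumerate}
\item[{\rm (1)}]There is an $\omega_1$-accessible presheaf of sets on $\Aff$
whose sheafification for the canonical topology is not accessible.
\item[{\rm (2)}]There is a sheaf of sets on $\Aff_\omega$, for the topology
induced by the flat topology, whose left Kan extension to $\Aff$ is not a flat
sheaf.
\end{enumerate}
\end{theorem}

The topology in~(2) is finer than the fppf topology, for which the failure
already follows from the known examples of fpqc coverings that are not fppf
coverings; see Andr\'e--Fiorot~\cite{AF}. We deduce~(2) from the theorem of
Brenner--Monsky~\cite{BM} that tight closure does not commute with localization.

\begin{terminology}
We fix a Grothendieck universe containing an infinite set and call its elements
small. Cardinals and ordinals are small. Topologies on $\Aff$ and families of
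graphs are arbitrary subsets of the universe. We identify affine Dirac schemes
with the presheaves that they represent and write $X(U) = \Map(U,X)$. A sieve is
closed if it is equal to its closure. We say that the accessible sheaves satisfy
Giraud's axioms if they admit small limits and colimits, are generated under
small colimits by the sheafifications of affine Dirac schemes, and have universal
colimits, disjoint coproducts, and effective groupoids. Ordinary rings are viewed
as Dirac rings in degree zero, and tensor products of rings are not derived. We
use the numbering of the arXiv version of~\cite{HP}.
\end{terminology}

\section{Accessible sheafification}\label{sec:criterion}

In this section, we prove Theorem~\ref{thm:criterion}. For later use, we allow
$\Aff$ to be the category of affine Dirac schemes over a small base ring
$\Lambda$. The letters $\kappa$, $\kappa'$, and $\lambda$ denote uncountable
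regular cardinals larger than the cardinality of $\Lambda$.

\subsection{Approximation of sieves}

We first collect some formal facts. The functor $i_!$ is fully faithful and
preserves small colimits and finite limits, and $\presheaves(\Aff)$ is closed
under small limits and colimits of presheaves~\cite[Appendix~A]{HP}. The sieve
$U$ generated by a family $(T_j \to S)_{j \in J}$ is the colimit of the
\v{C}ech nerve of that family. So a $\kappa$-small sieve is $\kappa$-accessible,
and for every presheaf $X$, we have
\begin{equation}\label{eq:cech}
\textstyle X(U) \simeq \varprojlim_{[n] \in \Delta}
\prod_{j_0,\dots,j_n \in J} X(T_{j_0} \times_S \dots \times_S T_{j_n}).
\end{equation}
A sieve $Z$ on $S \in \Aff_\kappa$ is $\kappa$-accessible if and only if every
map $S' \to Z$ from an affine Dirac scheme factors through a map $S_1 \to Z$ with
$S_1 \in \Aff_\kappa$. Thus, a sieve is accessible if and only if it is small.

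The functor $L$ is left exact, and it inverts $U \to S$ if and only if $U$ is a
covering sieve~\cite[\S6.2.2]{HTT}. It follows that
\begin{equation}\label{eq:closure}
\overline{U} \simeq S \times_{LS} LU
\end{equation}
and that $L$ inverts $U \to \overline{U}$. Finally, if $U \subset V \subset S$
are sieves and $X$ satisfies descent for every base-change of $U$, then
$X(V) \simeq X(U)$. Hence, for a $\kappa$-ary topology, it suffices to test the
sheaf condition on covering sieves generated by fewer than $\kappa$ maps.

We write $\Sigma_\kappa$ for the essentially small set of inclusions
$U \to \overline{U}$ of $\kappa$-small sieves in their closures.

\begin{lemma}\label{lem:approx}
Let $U \subset S$ be a covering sieve generated by fewer than $\kappa$ maps, and
let $X \to Y$ be a map of presheaves such that $X$ is $\kappa$-accessible and $Y$
is $\Sigma_\kappa$-local. In the $\infty$-category of maps of anima, the induced
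map
$$\big(X(S) \to X(U)\big) \longrightarrow \big(Y(S) \to Y(U)\big)$$
factors through an object that is an equivalence of anima.
\end{lemma}

\begin{proof}
Write $S = \Spec(A)$, and let $(A \to B_j)_{j \in J}$ generate $U$, where
$|J| < \kappa$. Consider the systems $\alpha$ of subalgebras $A_\alpha \subset A$
and $B_{j,\alpha} \subset B_j$ of cardinality $<\kappa$ such that $A_\alpha$ maps
into every $B_{j,\alpha}$. They form a $\kappa$-filtered poset, and each defines a
$\kappa$-small sieve $U_\alpha \subset S_\alpha = \Spec(A_\alpha)$. Tensor
products commute with filtered colimits, and the limit in~\eqref{eq:cech} is
$\kappa$-small, so it commutes with $\kappa$-filtered
colimits~\cite[Proposition~5.3.3.3]{HTT}. Therefore,
$$\textstyle \big(X(S) \to X(U)\big) \simeq
\varinjlim_\alpha \big(X(S_\alpha) \to X(U_\alpha)\big).$$
The base-change of $U_\alpha$ to $S$ contains $U$, so it is a covering sieve.
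This means that we have maps of pairs, natural in $\alpha$,
$$(U \subset S) \longrightarrow (U_\alpha \subset \overline{U}_\alpha)
\longrightarrow (U_\alpha \subset S_\alpha).$$
Hence, the map in the statement factors through
$\varinjlim_\alpha (Y(\overline{U}_\alpha) \to Y(U_\alpha))$, which is an
equivalence by the assumption on $Y$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume~(1), and let $X_0 \to X_0'$ be a sheafification in
$\presheaves(\Aff_\kappa)$. The functor $Li_!$ preserves small colimits and
inverts the covering sieves, so it inverts this map. Since $i_!X_0'$ is a sheaf,
we find that $Li_!X_0 \simeq i_!X_0'$, which proves~(2). That~(2) implies~(3)
follows from~\eqref{eq:closure}.

Assume~(3), and let $X = i_!X_0$ with $X_0$ a sheaf. Since $i_!$ is fully
faithful, $X$ satisfies descent for the $\kappa$-small covering sieves. If $U$ is
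any $\kappa$-small sieve, then $\overline{U}$ is a colimit of objects of
$\Aff_\kappa$ by~(3), and the base-change of $U$ to each of them is a
$\kappa$-small covering sieve. So $U \to \overline{U}$ is a colimit of such
sieves, and therefore, $X$ is $\Sigma_\kappa$-local. We now apply
Lemma~\ref{lem:approx} to the identity map of $X$. For every covering sieve
$U \subset S$ generated by fewer than $\kappa$ maps, it shows that
$X(S) \to X(U)$ is a retract of an equivalence. This proves~(1).

If $L$ preserves accessible presheaves, then closures of small sieves are
accessible by~\eqref{eq:closure}. Conversely, suppose that they are, and let $X$
be accessible. We define a chain of accessible presheaves
$(X_\beta)_{\beta \leq \kappa}$ with $X_0 = X$, taking colimits at limit
ordinals. Given $X_\beta$, we choose $\lambda \geq \kappa$ such that $X_\beta$ is
$\lambda$-accessible and then $\kappa' \geq \lambda$ such that the targets of the
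maps in $\Sigma_\lambda$ are $\kappa'$-accessible. We let $X_{\beta+1}$ be the
$\Sigma_\lambda$-localization of $X_\beta$ in the presentable $\infty$-category
$\presheaves(\Aff_{\kappa'})$; see~\cite[Proposition~5.5.4.15]{HTT}. The functor
$L$ inverts every map in the chain, so it remains to show that $X_\kappa$ is a
sheaf.

Let $U \subset S$ be a covering sieve generated by fewer than $\kappa$ maps.
By~\eqref{eq:cech}, the map $X_\kappa(S) \to X_\kappa(U)$ is the colimit of the
maps $X_\beta(S) \to X_\beta(U)$ with $\beta < \kappa$. By
Lemma~\ref{lem:approx}, the transition from $\beta$ to $\beta+1$ factors through
an equivalence. So every lifting problem of $\partial\Delta^n \to \Delta^n$
against $X_\kappa(S) \to X_\kappa(U)$ factors through an equivalence, and hence,
has a solution. Thus, $X_\kappa$ is a sheaf, and $LX \simeq X_\kappa$ is
accessible.

In this situation, the accessible sheaves form a left exact localization of
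$\presheaves(\Aff)$, from which they inherit Giraud's
axioms~\cite[Theorem~A.10]{HP}.
\end{proof}

\begin{example}\label{ex:flat}
The Zariski topology and the flat topology satisfy~(3) for every $\kappa$. Indeed,
let $U \subset \Spec(A_0)$ be a $\kappa$-small sieve, and let
$\Spec(A) \to \overline{U}$ be a map. There is a finite covering family
$(A \to B_l)$ such that each $B_l$ receives an $A_0$-algebra map from one of the
generators of $U$. In the Zariski case, we may take $B_l = A[1/f_l]$, and all of
these data are defined over a subalgebra of $A$ of cardinality $<\kappa$. In the
flat case, the same is true by~\cite[Lemma~2.10]{HP} applied to
$A \to \prod_l B_l$.
\end{example}

\section{Ind-split coverings}

The purpose of this section is to prove Theorems~\ref{thm:indsplit}
and~\ref{thm:finest}. The point is that every Dirac ring is an ind-split extension
of a ring of bounded cardinality.

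\subsection{Closed sieves}

We keep the conventions of Section~\ref{sec:criterion} in this subsection.

\begin{proposition}\label{prop:closed}
Let $\tau$ be any topology on $\Aff$ in which the ind-split maps are coverings.
Then every closed sieve on an object of $\Aff_\kappa$ is $\kappa$-accessible.
\end{proposition}

\begin{proof}
Let $Z \subset \Spec(A_0)$ be such a sieve, and let $\Spec(A) \to Z$ be a map. We
apply the L\"owenheim--Skolem argument. Starting from the image of $A_0$ in $A$,
we adjoin one solution to each finite system of homogeneous polynomial equations
that has coefficients in the given subring and is solvable in $A$, and we repeat
this countably many times. The result is a subring $A_1 \subset A$ of cardinality
$<\kappa$ such that every finitely presented $A_1$-algebra that maps to $A$ also
maps to $A_1$. Since $A$ is a filtered colimit of finitely presented
$A_1$-algebras, the map $A_1 \to A$ is ind-split, and hence, a covering. As $Z$ is
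closed, the map $\Spec(A_1) \to \Spec(A_0)$ belongs to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indsplit}]
The closure of a sieve is closed, so Proposition~\ref{prop:closed} verifies
condition~(3) of Theorem~\ref{thm:criterion}.
\end{proof}

For presheaves of sets, part of the conclusion holds with no bound on the arity.

\begin{addendum}\label{add:unbounded}
Let $\tau$ be any topology on $\Aff$ in which the ind-split maps are coverings. If
$X$ is an accessible presheaf of sets, then $LX$ takes small values.
\end{addendum}

\begin{proof}
Choose a small, jointly surjective family of maps $x_j \colon Y_j \to X$ with $Y_j$
affine. Given $s \in LX(S)$, the sieve on $S \times Y_j$ on which $s$ and $x_j$
agree is closed. These sieves determine $s$, since $s$ locally factors through one
of the $x_j$. But the closed sieves on an affine Dirac scheme form a small set by
Proposition~\ref{prop:closed}.
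\end{proof}

We do not know if Addendum~\ref{add:unbounded} holds for presheaves of anima.

\subsection{Descent for quasi-coherent modules}

\begin{proposition}\label{prop:qcoh}
If $A \to B$ is ind-split and $U \subset \Spec(A)$ is the sieve that it generates,
then the restriction $\QCoh(\Spec(A)) \to \QCoh(U)$ is an equivalence.
\end{proposition}

\begin{proof}
We say that an $A$-algebra lies in $U$ if it receives an $A$-algebra map from $B$.
We will use the following observation three times.
\begin{enumerate}
\item[($*$)]If a functor $G$ from $A$-algebras to abelian groups preserves filtered
colimits and vanishes on the algebras in $U$, then $G = 0$.
\end{enumerate}
Indeed, $G(C) \to G(C \otimes_A B)$ is a filtered colimit of split injections.

An object $M \in \QCoh(U)$ assigns to every $C$ in $U$ a complex of graded
$C$-modules $M(C)$, compatibly with derived base-change. Let $B^\bullet$ be the
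\v{C}ech conerve of $A \to B$. For an arbitrary $A$-algebra $C$, we set
$$M^\bullet(C) = M(C \otimes_A B^\bullet) \simeq
M(B^\bullet) \otimes^L_{B^\bullet} (C \otimes_A B^\bullet),
\qquad F(C) = \Tot M^\bullet(C).$$
The right adjoint of the restriction takes $M$ to $F(A)$.

Each $M^n(C)$ preserves filtered colimits in $C$. If $C$ lies in $U$, then the
augmented cosimplicial object $M(C) \to M^\bullet(C)$ is split, so in particular,
$F(C) \simeq M(C)$. It now follows from~($*$) that $H^j(\pi_q M^\bullet(C)) = 0$
for all $C$, all $q$, and all $j > 0$. The towers $\pi_q \Tot_n M^\bullet(C)$ are
therefore pro-constant, and
$$\pi_q F(C) \simeq H^0(\pi_q M^\bullet(C)).$$
We conclude that $F$ preserves filtered colimits.

Next, the cofiber of the natural map
$$F(C) \otimes^L_C (C \otimes_A B) \longrightarrow F(C \otimes_A B)$$
preserves filtered colimits in $C$ and vanishes for $C$ in $U$, so it is zero
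by~($*$). For $C = A$, this says that $F(A) \otimes^L_A B \to M(B)$ is an
equivalence, and hence, so is the counit of the adjunction. Finally, if $M$ is the
restriction of $N \in \QCoh(\Spec(A))$, then we apply~($*$) to the cofiber of
$N \otimes^L_A C \to F(C)$. For $C = A$, we find that the unit is an equivalence.
\end{proof}

\subsection{The finest topology for coherent cohomology}

The finitary part of a topology consists of the sieves that contain a finitely
generated covering sieve. It is again a topology, since finite covering families
are stable under base-change and composition.

The key step in the following lemma is the Dirac analogue of Olivier's theorem that
pure maps are submersive; see~\cite{AF}.

\begin{lemma}\label{lem:schemes}
Dirac schemes are sheaves for every subcanonical finitary topology on $\Aff$.
\end{lemma}

\begin{proof}
A Dirac scheme takes finite coproducts in $\Aff$ to products, so it suffices to
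consider a covering by a single map $p \colon T = \Spec(B) \to S = \Spec(A)$. Since
the topology is subcanonical, every base-change of $A \to B$ is injective. In
particular, $p$ is surjective.

We claim that every specialization $\mathfrak{p} \subset \mathfrak{q}$ in $S$ lifts
to $T$. By base-change, we may assume that $A$ is a local domain with maximal ideal
$\mathfrak{q}$ and that $\mathfrak{p} = 0$. Let $B'$ be the quotient of $B$ by its
$A$-torsion. If $\mathfrak{q}B' = B'$, then $d \in d\mathfrak{q}B$ for some nonzero
homogeneous $d \in A$. Since $A/d\mathfrak{q} \to B/d\mathfrak{q}B$ is injective,
we get $d \in d\mathfrak{q}$, which is absurd. So $B'$ has a prime over
$\mathfrak{q}$. The localization of $B'$ at this prime is nonzero and torsion-free,
so it has a prime over $\mathfrak{p}$, as claimed.

Suppose that $Z \subset |S|$ has closed preimage $V(J)$. Then $Z$ is contained in
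$V(J \cap A)$ and contains its minimal primes, and by the claim, $Z$ is stable
under specialization. So $Z$ is closed, and $|S|$ has the quotient topology.

Now let $X$ be a Dirac scheme. Two maps $S \to X$ that agree on $T$ agree on
points, so locally on $S$, they factor through a common affine open, and hence,
they are equal. Suppose that $g \colon T \to X$ has equal restrictions along the
two projections from $T \times_S T$. The preimage by $g$ of an affine open of $X$
is a union of fibers of $p$, so it is the preimage of an open of $S$. Since affine
Dirac schemes are sheaves, $g$ descends Zariski locally on $S$, and by uniqueness,
the local maps glue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finest}]
Consider the sieves $U \subset S$ such that $\QCoh$ satisfies descent for every
base-change of $U$. They form a topology. Indeed, if $U$ is such a sieve and $V$
pulls back to such a sieve along every map in $U$, then the restrictions
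$$\QCoh(S) \longrightarrow \QCoh(U) \longrightarrow \QCoh(U \cap V)
\longleftarrow \QCoh(V)$$
are equivalences, and they remain so after base-change. The finitary part $\tau$ of
this topology is the finest finitary topology for which $\QCoh$ is a sheaf. It
contains the flat topology by~\cite[Theorem~1.5]{HP}. It contains the ind-split
maps by Proposition~\ref{prop:qcoh}, as these are stable under base-change. We
exhibit an ind-split map that is not a flat covering in Example~\ref{ex:strict}
below.

Property~(1) is now a case of Theorem~\ref{thm:indsplit}. The topology $\tau$ is
subcanonical, because the Dirac ring $A$ is recovered from the anima of maps from
the tensor unit of $\QCoh(\Spec(A))$ to its Serre twists. So~(2) follows from
Lemma~\ref{lem:schemes} and from the accessibility proved
in~\cite[Theorem~1.4]{HP}. Giraud's axioms follow from
Theorem~\ref{thm:criterion}. Since $\tau$ is finitary, the sheaf condition involves
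only the countable limits~\eqref{eq:cech}, so $\omega_1$-filtered colimits of
sheaves are calculated pointwise, and this gives the rest of~(3). Finally, (4) holds
because $\QCoh$ is a sheaf.
\end{proof}

\section{Vop\v{e}nka's principle}

In this section, we prove Theorem~\ref{thm:vopenka}. From now on, a graph is a
small set with a symmetric irreflexive relation, and an embedding is an isomorphism
onto an induced subgraph. We use the following standard facts; see
\cite[Chapter~6]{AR} and \cite[\S24]{Ka}, and for the passage from arbitrary binary
relations to graphs, \cite[Chapter~IV]{PT}.
\begin{enumerate}
\item[(V1)]If Vop\v{e}nka's principle holds, then for every family $(C_\alpha)$ of
small structures for a fixed small signature, indexed by all small ordinals, there
exist $\alpha < \beta$ and a homomorphism $C_\alpha \to C_\beta$.
\item[(V2)]If Vop\v{e}nka's principle holds, then the universe is Mahlo, that is,
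every closed unbounded class of small ordinals contains an inaccessible cardinal.
\item[(V3)]If Vop\v{e}nka's principle fails, then there is a family of graph$(G_\alpha)$, indexed by all small ordinals, such that the only homomorphisms
$G_\alpha \to G_\beta$ are the identity maps.
\end{enumerate}

\subsection{Consequences of the principle}

\begin{proposition}\label{prop:vp}
Assume Vop\v{e}nka's principle. Then every sieve on an affine Dirac scheme is
accessible, and for every bounded topology on $\Aff$, the functor $i_!$ preserves
sheaves for arbitrarily large inaccessible $\kappa$.
\end{proposition}

\begin{proof}
If a sieve on $\Spec(A)$ is not generated by a small set of maps, then we can
recursively choose $A$-algebras $C_\beta$ in it such that there is no map
$C_\alpha \to C_\beta$ for $\alpha < \beta$. This contradicts~(V1).

Given a topology, we may thus choose, for every regular cardinal $\mu$, a regular
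cardinal $\mu^*$ such that the closures of the $\mu$-small sieves are
$\mu^*$-accessible. By~(V2), there are arbitrarily large inaccessible $\kappa$ such
that $\mu < \kappa$ implies $\mu^* < \kappa$. For such a $\kappa$, every
$\kappa$-small sieve is $\mu$-small for some $\mu < \kappa$, so its closure is
$\kappa$-accessible. Theorem~\ref{thm:criterion} applies as soon as $\kappa$ is
large enough that the topology is $\kappa$-ary.
\end{proof}

\subsection{Encodings of graphs}

No set-theoretic hypothesis is made in this subsection. We fix a base ring
$\Lambda$ and two finitary topologies $\sigma \subset \sigma'$ on affine Dirac
$\Lambda$-schemes. All maps of rings are maps of $\Lambda$-algebras.

\begin{definition}\label{def:encoding}
An encoding for $(\sigma,\sigma')$ consists of a functor $R$ from graphs and
embeddings to $\Lambda$-algebras that preserves $\omega_1$-filtered unions;
elements $r_v \in R(G)$ of degree zero, natural in the graph $G$ and its vertex
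$v$; and, for every graph $H$, a class $\M(H)$ of $R(H)$-algebras that contains
$R(H)$. These are required to satisfy:
\begin{enumerate}
\item[(E1)]Let $C \in \M(H)$. Every $\sigma$-covering sieve on $\Spec(C)$ contains
a map from $\Spec(C')$ with $C' \in \M(H)$. For every embedding $H \to H'$, the
algebra $C$ maps to a member of $\M(H')$.
\item[(E2)]Let $C \in \M(H)$, and let $g \colon R(G) \to C$ be a map. Then $G$
embeds in $H$. If the embedding $\iota$ is unique, then $g(r_v) = r_{\iota(v)}$ for
all $v$.
\item[(E3)]Let $C \in \M(H)$. If $v$ and $w$ are distinct non-adjacent vertices of
$H$, then $r_v \neq r_w$ in $C$.
\item[(E4)]For every graph $G$, there is a $\sigma'$-covering map
$W \to \Spec(\Lambda)$ with $W$ affine such that $W(C) = \emptyset$ whenever
$C \in \M(H)$ and $G$ does not embed in $H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:fields}
If $\Lambda = \Z$, $\sigma$ is the Zariski topology, and $\sigma'$ is the flat
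topology, then an encoding exists.
\end{lemma}

\begin{proof}
By a theorem of Fried--Koll\'ar~\cite{FK}, reproved in~\cite{MPSS}, there is a
fully faithful functor $F$ from graphs and embeddings to fields of characteristic
zero. Let $R(G) \subset F(G)$ be the union of the $F(D)$ with $D \subset G$ a
finite induced subgraph, and let $\M(H) = \{R(H)\}$. The functor $R$ preserves
filtered unions. Moreover, a map $R(G) \to R(H)$ restricts on each $F(D)$ to the
map induced by a unique embedding $D \to H$, and these embeddings glue. So $R$ is
fully faithful, which gives~(E2). Property~(E1) holds, because a Zariski covering
sieve on the spectrum of a field contains the identity map.

The graph with one vertex has two embeddings in the graph with two non-adjacent
vertices. We choose an element $r$ of the field associated with the former graph on
which the two induced maps differ, and we let $r_v$ be the image of $r$ by the map
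induced by the inclusion of $v$. Then~(E3) holds.

To prove~(E4), let $K$ be an algebraic closure of $R(G)$ with transcendence basis
$(t_j)$ over $\mathbb{Q}$. Let $O \subset K$ be the integral closure of the
localization of $\Z[(t_j)]$ at the primitive polynomials. The ring $O$ is
torsion-free and no prime number is invertible in it, so $W = \Spec(O)$ is
faithfully flat over $\Spec(\Z)$. Since $O \otimes \mathbb{Q} = K$, a map
$O \to R(H)$ gives a map $R(G) \to R(H)$, and hence, an embedding of $G$ in $H$.
\end{proof}

A flat covering of a field forgets everything but the characteristic. So for the
flat topology, we instead store the graph in a module over a ring whose maximal
ideal is nilpotent.

\begin{construction}\label{con:linear}
Let $k = \F_2$, and let $\mathcal{D}$ be a set of representatives of the
isomorphism classes of countable graphs, including the finite ones and the empty
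one. For a graph $G$, let $N(G)$ be the $k$-vector space whose basis is the set of
all embeddings $e \colon D \to G$ with $D \in \mathcal{D}$. An embedding
$\phi \colon D' \to D$ between members of $\mathcal{D}$ defines an endomorphism
$\phi^*$ of $N(G)$. It takes $e$ to $e\phi$, if the domain of $e$ is $D$, and to
zero, otherwise. We write $m \in N(G)$ for the embedding of the empty graph and
$[v] \in N(G)$ for that of the vertex $v$.

Let $P = k \oplus \mathfrak{m}$, where $\mathfrak{m}^2 = 0$ and where
$\mathfrak{m}$ has a basis consisting of an element $s$ and elements $t_\phi$, one
for each $\phi$. Let $M(G) = N(G) \oplus sN(G)$ be the sum of two copies of $N(G)$,
made into a $P$-module by
$$s \cdot n = sn, \qquad t_\phi \cdot n = s\phi^*(n), \qquad
\mathfrak{m} \cdot sn = 0$$
for $n \in N(G)$. Finally, we let
$$R(G) = P \oplus M(G)$$
be the trivial square-zero extension, and we set $\Lambda = R(\emptyset)$ and
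$r_v = s[v]$. The ring $R(G)$ is local, and its maximal ideal $\mathfrak{n}$
satisfies $\mathfrak{n}^2 = sN(G)$ and $\mathfrak{n}^3 = 0$.
\end{construction}

The use of countable subgraphs in the next lemma is due to
Prze\'zdziecki~\cite{Pr}.

\begin{lemma}\label{lem:almostfull}
A linear map $f \colon N(G) \to N(H)$ that commutes with all $\phi^*$ is a finite
sum of maps induced by embeddings $G \to H$.
\end{lemma}

\begin{proof}
The map $f$ commutes with $\phi^*$ for all automorphisms $\phi$, including the
identity maps. So for every countable induced subgraph $D \subset G$, it takes the
inclusion of $D$ to the sum of a well-defined finite set $F_D$ of embeddings
$D \to H$. If $D \subset D'$, then the sum of $F_D$ is the sum of the restrictions
of the members of $F_{D'}$. In particular, every member of $F_D$ is such a
restriction, and $|F_D| \leq |F_{D'}|$.

Any countable family of countable subgraphs is contained in a single one, so the
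function $|F_D|$ is bounded and attains its maximum at some $D_0$. For
$D_0 \subset D \subset D'$, restriction is then a bijection $F_{D'} \to F_D$.
Hence, these embeddings glue to finitely many embeddings $G \to H$. The sum of the
maps that they induce agrees with $f$ on the inclusion of every $D \supset D_0$, and
therefore, on every basis element.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\Lambda$ be as in Construction~\ref{con:linear}, let $\sigma$ be the flat
topology, and let $\sigma'$ be the finitary part of the canonical topology. If
$\M(H)$ is the class of nonzero flat Dirac $R(H)$-algebras, then
Construction~\ref{con:linear} is an encoding for $(\sigma,\sigma')$.
\end{proposition}

\begin{proof}
Since $\mathfrak{n}$ is nilpotent, every $C \in \M(H)$ is a free $R(H)$-module with
a homogeneous basis that contains $1$. This gives~(E3). It also gives~(E1), because
$C \otimes_{R(H)} R(H')$ is nonzero and free, and because a flat covering family of
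$C$ has a nonzero member.

To prove~(E2), let $g \colon R(G) \to C$ be a map. For every basis element $c$, the
$c$th coordinate of $g$ restricts to a $P$-linear map $g_c \colon M(G) \to R(H)$.
For $n \in N(G)$, we write
$$g_c(n) \equiv a_c(n) + f_c(n) \mod \mathfrak{m} \oplus sN(H)$$
with $a_c(n) \in k$ and $f_c(n) \in N(H)$. Applying $g_c$ to the relation
$t_\phi \cdot n = s \cdot \phi^*(n)$, we get
$$a_c(n)\,t_\phi + s\phi^*f_c(n) = a_c(\phi^*n)\,s + sf_c(\phi^*n).$$
Hence, $a_c = 0$, the map $f_c$ commutes with all $\phi^*$, and
$g_c(sn) = sf_c(n)$. Since $g$ is a $\Lambda$-algebra map, we have $f_1(m) = m$ and
$f_c(m) = 0$ for $c \neq 1$. In particular, $f_1 \neq 0$, so $G$ embeds in $H$ by
Lemma~\ref{lem:almostfull}. If the embedding $\iota$ is unique, then each $f_c$ is
either zero or the map induced by $\iota$, and the value at $m$ tells which. Thus,
$g(s[v]) = s[\iota(v)]$, as desired.

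To prove~(E4), we consider the map
$$k[s]/(s^2) \longrightarrow k[a,b]/(a^2,b^2), \qquad s \longmapsto ab,$$
and let $W$ be the spectrum of its base-change to $\Lambda$. The map has a
retraction as a map of modules, so its augmented Amitsur complex is split exact
after every base-change. Hence, $W \to \Spec(\Lambda)$ is a $\sigma'$-covering. A
point of $W(C)$ gives elements $a,b \in C$ with $ab = s$ and $sa = sb = 0$. If
$C \in \M(H)$, then $C$ is free, so $a,b \in \mathfrak{n}C$ and
$s \in \mathfrak{n}^2C$. Taking the coordinate at $1$, we find that
$s \in \mathfrak{n}^2 \subset M(H)$, which is false. So $W(C) = \emptyset$ for all
$H$.
\end{proof}

\begin{example}\label{ex:strict}
Let $H$ and $G$ be the complete graphs on $\aleph_0$ and $\aleph_1$ vertices. Every
countable induced subgraph of $G$ embeds in $H$, so for the encoding of
Proposition~\ref{prop:linear}, the map
$$R(H) \longrightarrow R(H) \otimes_\Lambda R(G)$$
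is ind-split. But $G$ does not embed in $H$, so by~(E1) and~(E2), this map does not
generate a covering sieve for the flat topology.
\end{example}

\subsection{Topologies without sheafification}

We now assume that Vop\v{e}nka's principle fails. By~(V3), there is a family
$(G_\alpha)$ of nonempty graphs with no embeddings among them other than the
identity maps. The complement of a disconnected graph is connected, and passing to
complements does not change the embeddings. So after passing to a large subfamily,
we may assume that all $G_\alpha$ are connected. If
$$\textstyle H_\mu = \coprod_{\alpha < \mu} G_\alpha,$$
then $G_\alpha$ has exactly one embedding in $H_\mu$ for $\alpha < \mu$ and none
otherwise.

We fix an encoding for $(\sigma,\sigma')$ and let $W$ be given by~(E4) for the graph
$G_0 \sqcup G_0$, which embeds in no $H_\mu$. We write $1 = \Spec(\Lambda)$ and
$T_\alpha = \Spec(R(G_\alpha))$, and we let $U_W \subset 1$ be the sieve generated
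by $W$.

\begin{proposition}\label{prop:large}
There is a finitary topology $\tau$ with $\sigma \subset \tau \subset \sigma'$ and
an accessible presheaf of sets $X$ such that the set $LX(1)$ is not small.
\end{proposition}

\begin{proof}
Let $\M$ be the union of the classes $\M(H_\mu)$. We choose a vertex of each
$G_\alpha$ and let $r_\alpha \in R(G_\alpha)$ be the corresponding element. By~(E2)
and~(E3), any maps $f \colon R(G_\alpha) \to C$ and $g \colon R(G_\beta) \to C$
with $C \in \M$ satisfy
\begin{equation}\label{eq:rigid}
f(r_\alpha) = g(r_\beta) \quad \Longleftrightarrow \quad \alpha = \beta.
\end{equation}
We declare a sieve $U \subset S$ to be $\rho$-covering if for every $C \in \M$ and
$x \in S(C)$, there is a map $C \to C'$ with $C' \in \M$ that takes $x$ into
$U(C')$. This defines a topology $\rho$: stability under base-change is clear, and
the local character follows by composing two such maps. It contains $\sigma$
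by~(E1). We let $\tau$ be the finitary part of $\rho \cap \sigma'$.

Let $\mathbb{A}^1$ be the affine line on a generator of degree zero, and let $X$ be
the pushout of presheaves
$$\mathbb{A}^1 \longleftarrow \mathbb{A}^1 \times U_W \longrightarrow U_W.$$
It is accessible, and $X(C)$ is a single point if $W(C) \neq \emptyset$ and is the
degree zero part of $C$ otherwise. The latter is the case for every $C \in \M$.

The sieve on $1$ generated by $T_\alpha$ and $W$ is $\rho$-covering by the second
part of~(E1), and it is $\sigma'$-covering because it contains $W$. So it is
$\tau$-covering. Similarly, the sieve on $T_\alpha \times T_\alpha$ generated by the
base-change of $W$ and by the closed subscheme
$r_\alpha \otimes 1 = 1 \otimes r_\alpha$ is $\tau$-covering by~\eqref{eq:rigid}.
On this sieve, the two pullbacks of $r_\alpha \in X(T_\alpha)$ agree. Therefore,
$r_\alpha$ and the unique element of $X(W)$ glue to a section $s_\alpha \in LX(1)$.

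Suppose that $s_\alpha = s_\beta$, and let $C = R(H_\mu)$ with $\mu > \alpha,\beta$.
The elements $r_\alpha$ and $r_\beta$ of $X(C)$ have the same image in $LX(C)$, so
they agree on a $\rho$-covering sieve, and hence, in $X(C')$ for some $C' \in \M$.
By~\eqref{eq:rigid}, we conclude that $\alpha = \beta$.
\end{proof}

\begin{proposition}\label{prop:colimit}
Suppose that $\sigma'$ is subcanonical and that the $\sigma$-closure of every small
sieve is accessible. Then there is a $\sigma$-closed sieve on $1$ that is not
accessible. Moreover, there is a finitary topology $\tau$ with
$\sigma \subset \tau \subset \sigma'$ such that the \v{C}ech nerve of $W \to 1$ has
no colimit in the $\infty$-category of accessible $\tau$-sheaves.
\end{proposition}

\begin{proof}
Let $Z \subset 1$ be the sieve generated by $W$ and all $T_\alpha$. We claim that
no accessible presheaf $E$ has both of the following properties:
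\begin{enumerate}
\item[(a)]The anima $E(T_\alpha)$ is nonempty for every $\alpha$.
\item[(b)]The presheaf $E$ maps to every accessible $\sigma$-closed sieve
$Z' \subset 1$ that contains $Z$.
\end{enumerate}
Indeed, suppose that $E$ has them and is $\kappa$-accessible with $\kappa$
uncountable. The graphs $G_\alpha$ are pairwise non-isomorphic, so we can choose
$\gamma$ with $|G_\gamma| \geq \kappa$. Since $R$ preserves $\kappa$-filtered
unions, (a) provides an induced subgraph $H \subset G_\gamma$ with $|H| < \kappa$
such that $E(\Spec(R(H)))$ is nonempty.

Let $Z'$ be the $\sigma$-closure of the sieve generated by $W$ and by the
$\Spec(R(D))$, where $D$ ranges over the graphs of cardinality $\leq \kappa$ that do
not embed in $H$. It is accessible by assumption, and it contains every $T_\alpha$.
For if $|G_\alpha| < \kappa$, then $\alpha \neq \gamma$, so $G_\alpha$ is one of the
graphs $D$; and if $|G_\alpha| \geq \kappa$, then so is any induced subgraph of
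cardinality $\kappa$. By~(b), we conclude that $\Spec(R(H))$ belongs to $Z'$.
By~(E1), some $C \in \M(H)$ therefore has $W(C) \neq \emptyset$ or receives a map
from one of the $R(D)$. This contradicts~(E4) or~(E2), which proves the claim. The
$\sigma$-closure of $Z$ satisfies~(a) and~(b), so it is not accessible.

Next, we declare a sieve $U \subset S$ to be $\rho$-covering if
$U \cup (Z \times S)$ is $\sigma$-covering. This defines a topology that contains
$\sigma$, and we let $\tau$ be the finitary part of $\rho \cap \sigma'$. Since
$\tau$ is subcanonical, the \v{C}ech nerve of $W \to 1$ consists of accessible
$\tau$-sheaves. If it had a colimit $E$ among these, then $U_W \to E$ would be
initial among the maps from $U_W$ to an accessible $\tau$-sheaf. The base-change of
$U_W$ to $T_\alpha$ is $\tau$-covering, so $E$ would satisfy~(a). Every
$\sigma$-closed sieve on $1$ that contains $Z$ is $\rho$-closed, and hence, is a
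$\tau$-sheaf that contains $U_W$. So $E$ would satisfy~(b), too, contrary to the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vopenka}]
By Proposition~\ref{prop:vp}, (1) implies~(2) and~(5), and by
Theorem~\ref{thm:criterion}, (2) implies~(3) and~(4). Suppose that~(1) fails. The
hypotheses of Proposition~\ref{prop:colimit} hold for both of our encodings by
Example~\ref{ex:flat}. Applied to the encoding of Lemma~\ref{lem:fields},
Propositions~\ref{prop:large} and~\ref{prop:colimit} show that~(3) and~(4) fail.
Applied to the encoding of Proposition~\ref{prop:linear},
Proposition~\ref{prop:colimit} gives a sieve on $\Spec(\Lambda)$ that is closed for
the flat topology but not small. So~(5) fails as well.
\end{proof}

The second encoding also shows that, over a general base, the ind-split maps in
Theorem~\ref{thm:indsplit} cannot be replaced by the faithfully flat ones.

\begin{addendum}
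Suppose that Vop\v{e}nka's principle fails, and let $\Lambda$ be as in
Construction~\ref{con:linear}. There is a subcanonical finitary topology on affine
Dirac $\Lambda$-schemes, finer than the flat topology, and an accessible presheaf of
sets whose sheafification does not take small values.
\end{addendum}

\begin{proof}
Combine Propositions~\ref{prop:linear} and~\ref{prop:large}.
\end{proof}

\section{Limits of Waterhouse's theorem}

We return to the base ring $\Z$ and prove Theorem~\ref{thm:limits}.

\subsection{The canonical topology}

A sieve $U \subset \Spec(A)$ is covering for the canonical topology if and only if
for every $A$-algebra $C$, the Dirac ring of functions on the base-change of $U$ to
$\Spec(C)$ is $C$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}\,{\rm (1)}]
Let $X(C)$ be the set of countably generated graded ideals of $C$, made into a
functor by extension of ideals. This presheaf is $\omega_1$-accessible, since the
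equality of two such ideals is witnessed by countably many elements. We fix an
uncountable regular cardinal $\lambda$ and show that $LX$ is not
$\lambda$-accessible.

For an infinite subset $a \subset \lambda$, let $A_a$ be the ring of functions
$a \to \F_2$ that are constant outside a finite set, and let $I_a \subset A_a$ be
the ideal of finitely supported functions. We write $A = A_\lambda$ and
$I = I_\lambda$, and we let $e_x \in A$ be the characteristic function of
$x \in \lambda$. Every module $M$ over the Boolean ring $A$ is flat, so we have
exact sequences
$$\textstyle 0 \longrightarrow \bigoplus_{x \in a} e_xM \longrightarrow
M \otimes_A A_a \longrightarrow M/IM \longrightarrow 0.$$
A family indexed by $\lambda$ that has finite support on every countable subset has
finite support. It follows that $M \simeq \varprojlim_a M \otimes_A A_a$, where $a$
ranges over the countably infinite subsets. Hence, the directed union of the closed
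subschemes $\Spec(A_a) \subset \Spec(A)$ is a covering sieve for the canonical
topology.

The ideals $I_a \in X(A_a)$ are compatible, so they glue to a section
$s \in LX(A)$. Its pullback along the evaluation $A \to \F_2$ at $x \in \lambda$ is
the unit ideal, and its pullback along $A \to A/I = \F_2$ is the zero ideal. These
are distinct in $LX(\F_2)$, since they agree only over the zero ring. But on any
subring of $A$ of cardinality $<\lambda$, the two maps to $\F_2$ coincide for some
$x$. So $s$ is not defined over any such subring.
\end{proof}

\begin{remark}
Ind-split maps are coverings for the canonical topology, because they are coverings
for the subcanonical topology of Theorem~\ref{thm:finest}. So by
Addendum~\ref{add:unbounded}, the sheaf $LX$ above does take small values.
\end{remark}

\subsection{Finitely presented rings and tight closure}

Let $A_0 = \F_2[t,x,y]$, and let
\begin{align*}
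Q & = A_0[z]/(z^4 + xyz^2 + x^3z + y^3z + tx^2y^2), \\
B_0 & = Q[u,v,w]/(ux^4 + vy^4 + wz^4 - y^3z^3).
\end{align*}
We let $U \subset \Spec(A_0)$ be the sieve generated by $\Spec(B_0)$ and
$\overline{U}$ its closure for the flat topology. Given a nonzero element $a$ of a
field $K$ of characteristic $2$, we write $Q_a$ for the base-change of $Q$ along the
map $\F_2[t] \to K$ that takes $t$ to $a$. It is the homogeneous coordinate ring of
a smooth plane quartic. We use the following results.
\begin{enumerate}
\item[(T1)]The element $y^3z^3$ belongs to the tight closure of $(x^4,y^4,z^4)$ in
$Q_a$ for $K = \overline{\F}_2(t)$ and $a = t$. For infinitely many
$a \in K = \overline{\F}_2$, it does not. This is the main result of
Brenner--Monsky~\cite{BM}.
\item[(T2)]An element of a complete noetherian local domain of prime characteristic
belongs to the tight closure of an ideal $J$ if and only if it belongs to $JC$ for
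some balanced big Cohen--Macaulay algebra $C$. This is due to
Hochster~\cite[Theorem~11.1]{Ho}.
\end{enumerate}

\begin{lemma}\label{lem:tight}
The map $\Spec(K[[x,y]]) \to \Spec(A_0)$ given by $t \mapsto a$ belongs to
$\overline{U}$ if and only if $y^3z^3$ belongs to the tight closure of
$(x^4,y^4,z^4)$ in $Q_a$.
\end{lemma}

\begin{proof}
The ideal is primary to $(x,y,z)$, and $Q_a$ is a finitely generated domain over a
field. So its tight closure may be calculated in the completion
$\widehat{Q}_a = Q \otimes_{A_0} K[[x,y]]$; see~\cite[\S10.1]{BrH} and~\cite{HH}.
This completion is a local domain, finite over $K[[x,y]]$.

The degree zero part of a faithfully flat Dirac algebra over an ordinary ring is
again faithfully flat. Hence, the map belongs to $\overline{U}$ if and only if
$y^3z^3 \in (x^4,y^4,z^4)C$ for some $\widehat{Q}_a$-algebra $C$ that is faithfully
flat over $K[[x,y]]$. A balanced big Cohen--Macaulay $\widehat{Q}_a$-algebra is
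faithfully flat over the regular ring $K[[x,y]]$. Conversely, if $C$ is faithfully
flat over $K[[x,y]]$, then $x,y$ is a regular sequence on $C$, so the completion of
$C$ is a balanced big Cohen--Macaulay algebra~\cite[Corollary~8.5.3]{BrH}. The lemma
now follows from~(T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\,{\rm (2)}]
The closed sieve $\overline{U}$ is a flat sheaf, so its restriction $X_0$ to
$\Aff_\omega$ is a sheaf for the induced topology. The left Kan extension $i_!X_0$ is
the sieve generated by the finitely presented members of $\overline{U}$, and
$U \subset i_!X_0 \subset \overline{U}$. If it were a sheaf, then it would be equal
to $\overline{U}$. We show that it is not.

Let $A = \overline{\F}_2(t)[x,y]_{(x,y)}$. Its completion is faithfully flat over it,
so $\Spec(A)$ belongs to $\overline{U}$ by~(T1) and Lemma~\ref{lem:tight}. The ring
$A$ is the filtered union of the rings
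$$A_h = \overline{\F}_2[t,x,y][1/h], \qquad h(t,0,0) \neq 0.$$
So if $\Spec(A)$ belonged to $i_!X_0$, then some $\Spec(A_h)$ would belong to
$\overline{U}$. For all but finitely many $a \in \overline{\F}_2$, we have
$h(a,0,0) \neq 0$, and then $t \mapsto a$ defines a map
$A_h \to \overline{\F}_2[[x,y]]$. By Lemma~\ref{lem:tight}, this contradicts the
second half of~(T1).
\end{proof}

\end{document}
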